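\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DMc}{\mathrm{DM}_c}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\wh}{\widehat}
\newcommand{\rec}[1]{(\textit{rec.}~#1)}
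\newcommand{\step}[2]{\par\smallskip\noindent\textbf{STEP #1: #2}\ }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\ini}{in}

\title{The base schemes of the Chow weight structure\\ on Beilinson motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent H\'ebert constructed a weight structure on Beilinson motives, with the Chow motives as heart, over schemes of finite type over an excellent base of dimension at most two. Bondarko extended its existence to excellent schemes. Let $B$ be any noetherian separated scheme of finite dimension, possibly of mixed characteristic. We show that the motives of regular schemes define a bounded weight structure over all $B$-schemes of finite type if and only if $B$ is J-2. No condition on formal fibres is needed, and the six operations preserve constructibility in this generality. The heart then consists of Chow motives Nisnevich-locally on $B$ if and only if $B$ is quasi-excellent. Finally, over a suitable noetherian curve, no weight structure on constructible motives has the Chow motives in its heart.
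\end{abstract}

\tableofcontents

\section*{Introduction.}
\addcontentsline{toc}{section}{Introduction.}

In \cite[thm.~3.3]{He}, H\'ebert equips the category $\DMc(S)$ of constructible Beilinson motives with a weight structure whose heart is generated by the motives of regular proper $S$-schemes. He assumes that $S$ is of finite type over an excellent base of dimension at most $2$. Bondarko obtained this independently in \cite{Bo2}. He also glued a weight structure over every excellent separated scheme of finite dimension, without describing its heart. Generators for the two halves of such glued structures are given in \cite{BI} and \cite{BL}. The description of the heart extends to bases of dimension $3$ (see \cite{Te} and the introduction of \cite{BL}). All these constructions use excellence, through de Jong's alterations or Gabber's finiteness theorem. We ask which hypotheses on the base $B$ are really needed.

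Theorem \ref{main} gives the following answer.
\begin{itemize}
\item The motives of regular schemes define a bounded weight structure on $\DMc(S)$, for all $S$ of finite type over $B$, \emph{if and only if $B$ is J-2}.
\item H\'ebert's description of the heart then holds Nisnevich-locally on $B$ \emph{if and only if $B$ is quasi-excellent}. It holds without localization if $B$ is excellent, local and henselian, of any dimension.
\end{itemize}
For an arbitrary noetherian scheme we identify the exact obstruction to existence (Proposition \ref{criterion}), and we show that it occurs in dimension one (Proposition \ref{counter}). We do not obtain the \emph{global} description of the heart over every quasi-excellent base. It would imply that every integral quasi-excellent scheme is the image of a regular scheme under a proper morphism, which we cannot prove.

The first two parts collect what we need on weight structures and on Beilinson motives. The third part is geometric. Its main result (Theorem \ref{excellent}) says that the formal neighbourhood of an integral J-2 subscheme of any noetherian scheme is excellent at its generic point. The proof adapts the method of Rotthaus, Nishimura--Nishimura and Gabber for lifting quasi-excellence, as presented in \cite{KS}. Here, however, nothing is assumed on the formal fibres of the subscheme. In the fourth part we deduce the finiteness theorem for the six operations (Theorem \ref{finite}), the weight structure, and its exactness properties (Theorem \ref{exact}).

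\medskip
\noindent\textbf{Notations and conventions.}

Schemes are noetherian, separated and of finite Krull dimension, and so are the spectra of the rings we start from. An \emph{alteration} is a proper, surjective, generically finite morphism of integral schemes. An \emph{snc divisor} is a strict normal crossings divisor, possibly empty.

A scheme is \emph{J-2} if every scheme of finite type over it has open regular locus. It is enough that every integral scheme of finite type over it have a nonempty regular open subset \cite[07PC]{St}. It is \emph{quasi-excellent} if moreover its formal fibres are geometrically regular. We use the following standard facts \cite[exp.~I]{ILO}. A local ring $D$ is quasi-excellent if and only if $\wh E\otimes_E\Frac E$ is regular for every finite $D$-algebra $E$ which is a domain. A quasi-excellent henselian local ring is excellent.

In a triangulated category, $\Env(\mathscr A)$ is the smallest class containing $0$ and $\mathscr A$ that is stable under extensions and retracts.

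\section{Weight structures.}

Let $\CC$ be a triangulated category.

\begin{definition}[{\cite[def.~1.1.1]{Bo1}}]
A \emph{weight structure} on $\CC$ is a pair $(\CC_{w\le0},\CC_{w\ge0})$ of classes stable under retracts, with the following properties.
\begin{description}
\item[$(i)$.] $\CC_{w\le0}[-1]\subset\CC_{w\le0}$ and $\CC_{w\ge0}[1]\subset\CC_{w\ge0}$.
\item[$(ii)$.] $\Hom(\CC_{w\le0},\CC_{w\ge0}[1])=0$.
\item[$(iii)$.] Every object $M$ has a \emph{weight decomposition}, that is, a distinguished triangle $M'\to M\to M''$ with $M'\in\CC_{w\le0}$ and $M''\in\CC_{w\ge0}[1]$.
\end{description}
We put $\CC_{w\le n}=\CC_{w\le0}[n]$ and $\CC_{w\ge n}=\CC_{w\ge0}[n]$. The \emph{heart} is $\CC_{w\le0}\cap\CC_{w\ge0}$. The structure is \emph{bounded} if every object lies in some $\CC_{w\le n}\cap\CC_{w\ge -n}$.
\end{definition}

Each of the classes $\CC_{w\le0}$ and $\CC_{w\ge1}$ is the orthogonal of the other. In the bounded case every object is an iterated extension of shifts of objects of the heart.

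\begin{proposition}\label{ws}\leavevmode
\begin{description}
\item[$(i)$.] \emph{(\cite[prop.~1.8]{He})} If two classes stable under extensions satisfy $(i)$ and $(ii)$ above, then the objects having a weight decomposition are stable under extensions.
\item[$(ii)$.] \emph{(\cite[thm.~1.9]{He})} Let $\CC$ be idempotent complete, with a weight structure. If a class $\HH$ in the heart generates $\CC$ as a thick subcategory, then the heart consists of the retracts of finite sums of objects of $\HH$.
\item[$(iii)$.] \emph{(\cite[\S3.2]{Bo3})} A bounded weight structure on the compact objects of a compactly generated category is the restriction of a weight structure on the whole category.
\end{description}
\end{proposition}

\section{Beilinson motives in seven recollections.}

We write $\DM(S)$ for the category of Beilinson motives \cite[\S14]{CD} and $\DMc(S)$ for its subcategory of constructible objects. We put
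\[
\HH_S=\{f_*\Un_X(a)[2a]\mid a\in\Z,\ f:X\to S\text{ proper},\ X\text{ regular}\}.
\]
The class of retracts of finite sums of objects of $\HH_S$ is denoted by $\Chow(S)$. None of the following facts requires excellence. We refer to them as \rec{$i$}.

\begin{description}
\item[1.] The six operations exist and satisfy proper and smooth base change, the projection formula and localization. For $f$ smooth of relative dimension $d$ one has $f^!=f^*(d)[2d]$ \cite[2.4.50, \S14.2]{CD}.

\item[2.] The constructible objects are the compact ones, and they generate $\DM(S)$. As a thick subcategory, $\DMc(S)$ is generated by the twists of the motives of smooth $S$-schemes. It is also generated by the $f_*\Un_X(a)$ with $f$ projective. Constructibility is Zariski-local and is preserved by $f^*$, $f_!$ and $\otimes$ \cite[\S4.2]{CD}.

\item[3.] Let $S=\varprojlim S_\lambda$, with affine transition maps. Then $\DMc(S)$ is the $2$-colimit of the $\DMc(S_\lambda)$, and $\Hom(M,N)$ commutes with the limit as soon as $M$ is constructible. If the transition maps are open immersions, restriction to $S$ commutes with $i^!$ for closed immersions $i$. The restrictions to the points of a scheme form a conservative family \cite[\S4.3, 14.3.1]{CD}.

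\item[4.] If $i$ is an immersion of codimension $c$ between regular schemes, then $i^!\Un\simeq\Un(-c)[-2c]$ \cite[14.4.1]{CD}. For any effective Cartier divisor $i:D\to X$, the pull-back of the Thom class of $\OO(D)$ along the canonical section gives a map $\gamma_D:i_*\Un_D(-1)[-2]\to\Un_X$. This map is compatible with pull-back of Cartier divisors. It induces the purity isomorphism when $X$ and $D$ are regular (see \cite[\S2]{De}).

\item[5.] The group $\Hom(\Un_X,\Un_X(a)[b])$ is a functorial direct factor of $KH_{2a-b}(X)_\Q$, and likewise with supports (\cite[\S14.1]{CD}, \cite{Ci}). It vanishes if $X$ is regular and $b>2a$.

\item[6.] If $\pi:X'\to X$ is an alteration, then $\Un_X$ is a retract of $\pi_*\Un_{X'}$ over a dense open subset. Indeed, $\pi$ is generically composed of a finite radicial and a finite \'etale morphism \cite[2.1.9, \S14.3]{CD}.

\item[7.] Over a field $K$, the category $\DMc(K)$ has a bounded weight structure with heart $\Chow(K)$ \cite[thm.~3.3]{He}, and all its objects are dualizable \cite[\S4.4]{CD}.
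\end{description}

For $x\in S$ and $M\in\DM(S)$, the \emph{costalk} $x^!M\in\DM(\kappa(x))$ is obtained by restricting $M$ to $\Spec\OO_{S,x}$ and applying $i^!$ for the closed point.

\begin{lemma}\label{costalk}\leavevmode
\begin{description}
\item[$(i)$.] If all costalks of $M\in\DM(S)$ vanish, then $M=0$.
\item[$(ii)$.] Let $A$ be a local ring and $M\in\DMc(A)$. The costalk of $M$ at the closed point is unchanged by pull-back along $g:\Spec\wh A\to\Spec A$.
\end{description}
\end{lemma}

\begin{proof}
$(i)$. Suppose $M\ne0$. By \rec{3} we can choose a point $x$ of minimal codimension at which the restriction of $M$ is nonzero. Then $M$ vanishes on the punctured spectrum of $\OO_{S,x}$. So $x^!M$ is the restriction of $M$ to $x$, which is nonzero.

$(ii)$. We must show that $M\to g_*g^*M$ becomes invertible under $i^!$. By \rec{2} and proper base change, it suffices to prove the same for $\Un_X$, where $X$ is projective over $A$ and $i$ is the inclusion of the closed fibre $X_0$. Smooth $X_0$-schemes lift Zariski-locally to smooth $X$-schemes. So we may test against the motives of the closed fibres $V_0$ of smooth $X$-schemes $V$. By \rec{5} it is then enough that
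\[
KH(V\text{ on }V_0)\longrightarrow KH(V\otimes_A\wh A\text{ on }V_0)
\]
be an equivalence. This is excision \cite[7.1]{TT}, since $V\otimes_A\wh A\to V$ is flat and is an isomorphism over $V_0$.
\end{proof}

\section{Alterations and formal neighbourhoods.}

Let $X$ be integral and $Z\subsetneq X$ closed. We call $(X,Z)$ \emph{resolvable} if there is a projective alteration $X'\to X$ such that $X'$ is regular and the preimage of $Z$ is the support of an snc divisor. We use three known theorems.

\begin{description}
\item[(G1)] (Gabber, \cite[exp.~VII, 1.1]{ILO}, in the form of \cite[3.2, 3.3]{KS}.) Let $Y$ be integral and quasi-excellent. There are finitely many regular $Y$-schemes $Y_i$ of finite type, a proper surjection $V\to Y$, an open cover $V=\bigcup V_i$ and $Y$-morphisms $V_i\to Y_i$.

\item[(G2)] (Gabber,  \cite[exp.~V, 3.1.3]{ILO}.) Let $X$ be the spectrum of a complete normal local domain of dimension $d\ge2$, and let $Z\subsetneq X$ be closed. There is a finite alteration $X_1\to X$ with the following properties. The scheme $X_1$ is the completion, at a point, of a scheme $Y$ of finite type over a complete local ring of dimension $d-1$. The preimage of $Z$ in $X_1$ is the preimage of a nowhere dense closed subset of $Y$.

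\item[(J)] (de Jong's method; \cite[thm.~4.3.1]{Te} for the set of all primes.) Let $S$ be integral and quasi-excellent. If $(X,Z)$ is resolvable whenever $X$ is an alteration of $S$, then it is resolvable whenever $X$ is dominant and of finite type over $S$.
\end{description}

The next proposition follows the plan of Gabber's proof of (G1), while keeping the morphisms proper.

\begin{proposition}\label{alter}
Let $(A,\fm)$ be an excellent henselian local ring and $X$ an integral proper $A$-scheme. There is a projective alteration $X'\to X$ such that $X'$ is regular and its closed fibre is either $X'$ or supported on an snc divisor with the same underlying set.
\end{proposition}

\begin{proof}\leavevmode
\step{1}{If $A$ is complete, every pair $(X,Z)$ of finite type over $A$ is resolvable.}
We use induction on $d=\dim A$. We may assume that $A$ is a domain dominated by $X$. By (J) we may assume that $X$ is an alteration of $\Spec A$.

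Suppose first that $X$ is finite over $A$. We may take it normal, which settles the case $d\le1$. For $d\ge2$ apply (G2), with $Y$ integral. By induction the resulting pair on $Y$ is resolvable. Pull its alteration back along the regular morphism $X_1\to Y$ and keep a dominant component.

In general, $X$ is dominated by the blow-up of an ideal $(f_1,\dots,f_r)$ of the finite $A$-algebra $A_1=\Gamma(X,\OO_X)$. We may assume that $X$ is this blow-up, that $Z$ is the support of a Cartier divisor, and that the $f_i$ are distinct and nonzero. Resolve the pair formed by $\Spec A_1$ and the union of the image of $Z$, the $V(f_i)$ and the $V(f_i-f_j)$, $i\ne j$. Locally on the resulting scheme $X'$, each of $f_i$, $f_j$, $f_i-f_j$ is a unit times a monomial in regular parameters. Hence one of $f_i$, $f_j$ divides the other; this observation is \cite[lemma~4.7]{BM}. So $X'$ maps to $X$. The preimage of $Z$ is a divisor contained in an snc divisor.

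\step{2}{Descent from $\wh A$ to $A$.}
By Chow's lemma and Step 1, we may assume that $X$ is projective and is not contained in the closed fibre. The scheme $X\otimes\wh A$ is reduced. Resolve each of its components together with its closed fibre, and let $Y$ be the disjoint union of the results. Let $D_i$ be the components of the snc divisor, and let $Y^\circ\subset Y$ be a dense open subset which is flat over $X\otimes\wh A$.

By Popescu's theorem \cite[07GC]{St}, $\wh A$ is a filtered colimit of smooth $A$-algebras. Over one of them, say $E$ of relative dimension $r$, we can define:
\begin{itemize}
\item the projective surjection $Y_E\to X_E$ and its flat open subset $Y^\circ_E$;
\item the line bundles and sections defining the $D_i$, in such a way that the union of their zero loci is $V(\fm)$.
\end{itemize}
Since $A$ is henselian, $E\to\wh A/\fm^2=A/\fm^2$ lifts to a map $E\to A$. Put $X'=Y_E\otimes_EA$. It surjects onto $X$, and it agrees with $Y$ modulo $\fm^2$.

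Let $x$ be a closed point of $X'$, with image $y\in X$. As a point of $Y$ it has a generization in $Y^\circ$. So some component of $Y_E$ through $x$ dominates a component of $X_E$. The dimension formula gives $\dim\OO_{Y_E,x}\ge\dim\OO_{X,y}+r$. As $X'$ is locally cut out in $Y_E$ by $r$ equations,
\[
\dim\OO_{X',x}\ge\dim\OO_{X,y}\ge\dim\OO_{Y,x}=\operatorname{embdim}\OO_{Y,x}=\operatorname{embdim}\OO_{X',x}.
\]
Thus $X'$ is regular and all these numbers are equal. The equations of the $D_i$ through $x$ remain part of a regular system of parameters. A component of $X'$ dominating $X$ is generically finite over $X$, again by the dimension formula.
\end{proof}

We now study how regularity spreads out. Let $(D_\lambda)$ be a filtered system of noetherian rings, with flat transition maps and noetherian colimit $D$. A $D$-scheme $X$ of finite type has a model over $D_\lambda$ for large $\lambda$, and we write $X_C$ for its base change to a $D_\lambda$-algebra $C$. We use the limit theorems of \cite[\S8, 11.2.6]{EGA} freely, together with the following observation.

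\begin{quote}
$(\dagger)$ Let $W$ be a regular subscheme of a regular $X$. The immersion $W\to X$ is regular, and it remains so on models for large $\lambda$ and after flat base change. Hence, for $C$ noetherian and flat over $D_\lambda$, the scheme $X_C$ is regular at every regular point of $W_C$.
\end{quote}

\begin{lemma}[{comp. \cite[thm.~4.1]{KS}}]\label{control}
Suppose that $D$ is local and quasi-excellent, and that its maximal ideal is generated by an ideal $I$ of $D_0$. Let $X$ be a regular $D$-scheme of finite type. There are a regular scheme $W$ of finite type over the field $D/ID$ and an index $\lambda$ with the following property. If $C$ is a flat noetherian local $D_\lambda$-algebra such that $IC\ne C$ and $W_C$ is regular, then $X_C$ is regular.
\end{lemma}

\begin{proof}
First take for $W$ the disjoint union of the strata of a regular stratification of the closed fibre of $X$. By $(\dagger)$ we get the weaker conclusion that $X_C$ is regular at the points above $V(IC)$.

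By $(\dagger)$ and noetherian induction, it suffices to prove the lemma for a dense open subset of an integral projective $D$-scheme $Y$. Apply (G1) to $Y$. Let $U\subset Y$ be a dense regular open subset over which all the $Y_i$ are flat. Choose $W$ so that the weaker conclusion holds for all the $Y_i$, and choose $\lambda$ so that all these data descend.

Let $y\in U_C$ and lift it to $v\in V_C$. By properness, $v$ specializes to a point above the closed point of $C$. That point lies in some $V_{i,C}$, and hence so does $v$. The image of $v$ in $Y_{i,C}$ thus specializes to a regular point, so it is regular. By flatness, $y$ is regular.
\end{proof}

\begin{definition}
Let $A$ be a ring and $\fp$ a prime ideal such that $R=A/\fp$ is J-2. Put $K=\Frac R$. For $f\notin\fp$, let $A\{f\}$ be the $\fp$-adic completion of $A[1/f]$. We set
\[
O=O(A,\fp)=\varinjlim_f A\{f\}.
\]
For $z\in V(\fp)$, let $C_z$ be the completion of the local ring $A_z$. \emph{For general $z$} means: for all $z$ in a nonempty open subset of $V(\fp)$.
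\end{definition}

The transition maps are flat, and $O$ is local and henselian with maximal ideal $\fp O$. The map $O\to C_\fp$ is faithfully flat. So $O$ is noetherian, with completion $\wh O=C_\fp$. If $f\notin z$, then $C_z$ is flat over $A\{f\}$.

A scheme $X$ of finite type over $O$ has a model over some $A\{f\}$. It therefore has a base change $X_z$ over $C_z$, well defined for general $z$. By \rec{3} the same holds for a constructible motive.

Replacing $A$ by $A\{f\}$ does not change $O$. Moreover, every finite local $O$-algebra is again of the form $O(A',\fp')$. Indeed, it comes from a finite $A\{f\}$-algebra $A'$, and for suitable $f$ the radical $\fp'$ of $\fp A'$ is a prime above $\fp$. Every nonzero element of $A'/\fp'$ divides a nonzero element of $R$, so the two colimits agree.

\begin{lemma}\label{residual}
If $W$ is a regular $K$-scheme of finite type, then $W_z$ is regular for general $z$.
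\end{lemma}

\begin{proof}
By $(\dagger)$ and noetherian induction, we may replace $W$ by a dense open subset. There are then a finite radicial extension $K'/K$, a smooth $K'$-scheme $W'$ and a finite faithfully flat morphism $W'\to W$. Since $R$ is J-2, the field $K'$ has a regular model $R'$ which is finite over some $R[1/f]$. The ring $R'\otimes_R\wh{R_z}$ is a product of completed local rings of $R'$, so it is regular. Hence $W'_z$ is regular, and so is $W_z$.
\end{proof}

\begin{theorem}\label{excellent}\leavevmode
\begin{description}
\item[$(i)$.] The ring $O(A,\fp)$ is excellent.
\item[$(ii)$.] If $X$ is a regular $O$-scheme of finite type, then $X_z$ is regular for general $z$.
\end{description}
\end{theorem}

\begin{proof}
By \ref{control} and \ref{residual}, $(i)$ implies $(ii)$. Suppose that $(i)$ fails, and take a counterexample with $\dim O$ minimal.

Consider the finite $O$-algebras $E$ which are domains, and the primes $P\in\Sing\wh E$ with $P\cap E=0$. Such pairs exist. Let $e$ be the maximum of $\dim\wh E/P$, and replace $O$ by an $E$ attaining it. Then $O$ is a domain but not a field, $e\ge1$, and the theorem holds for all proper quotients of $O$.

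Choose a nonzero $t\in\fp O$ vanishing on those components of $\Sing\wh O$ which do not dominate $\Spec O$. Let $\Sigma_z$ be the closure of $\Sing(C_z)\setminus V(t)$. Then $\Sigma=\Sigma_\fp$ is the union of the dominant components of $\Sing\wh O$, and $\dim\Sigma=e$. Let $\fa\subset\wh O$ be the radical ideal of the union of its $e$-dimensional components. Thus $\fa\cap O=0$.

We shall prove that $\fa=0$. This is absurd, since $\wh O$ would then be reduced and singular at its generic points.

\step{1}{If $\fq$ is a prime of $O$ with $t\in\fq$ and $\dim O/\fq\ge e$, then $O_\fq$ is quasi-excellent and $O_\fq[1/t]$ is regular.}
The proper quotients of $O$ are quasi-excellent. So for the first claim it suffices to consider a finite extension domain $E\supset O$ and a prime $\fq'$ above $\fq$, and to show that the generic formal fibre of $E_{\fq'}$ is regular.

Choose $Q\subset\wh E$ minimal over $\fq'\wh E$, with $\dim\wh E/Q\ge e$. A prime $P\subset Q$ with $P\cap E=0$ differs from $Q$, so $\dim\wh E/P>e$. It is therefore a regular point. Since $\wh E$ is excellent, $(\wh E_Q)^\wedge\otimes_E\Frac E$ is regular. This ring is faithfully flat over the formal fibre in question, which proves the first claim.

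Now let $\fr\subsetneq\fq$ be a singular prime. Then $V(\fr\wh O)$ lies in $\Sing\wh O$ and has a component of dimension $>e$. That component lies in a non-dominant component of $\Sing\wh O$. Hence $t\in\fr$.

\step{2}{There are $t_1=t,t_2,\dots,t_e\in\fp O$ such that, for general $z$,}
\begin{equation}\label{param}
\Sigma_z\cap V(t_1,\dots,t_e)\subset V(\fp C_z).
\end{equation}
Let $\fq$ be as in Step 1. Write $O_\fq$ as the colimit of the $A\{f\}[1/g]$ with $g\notin\fq$, and apply \ref{control} to $X=\Spec O_\fq[1/t]$. We get a regular $\kappa(\fq)$-scheme $W$. Since $O/\fq$ is excellent, the model of $W$ over $(O/\fq)[1/g]$ is regular for suitable $g$. By $(ii)$ for $O/\fq$, its base change to $C_z$ is regular for general $z$. Consequently $(C_z)_P[1/t]$ is regular for every prime $P$ in $(V(\fq)\setminus V(g))_z$. This says that $P\notin\Sigma_z$.

By noetherian induction, $V(t)\subset\Spec O$ is the union of finitely many such sets $V(\fq)\setminus V(g)$ and of a closed set $F$ of dimension $\le e-1$. So $\Sigma_z\cap V(t)\subset F_z$ for general $z$. It remains to choose $t_2,\dots,t_e$ with $F\cap V(t_2,\dots,t_e)\subset V(\fp O)$.

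\smallskip
Write $\ft=(t_1,\dots,t_e)$ and $T=\wh O/\fa$. The ring $T$ is complete, reduced and equidimensional of dimension $e$. Taking $z=\fp$ in \eqref{param} shows that $\ft T$ is primary to the maximal ideal.

\step{3}{Comparison of $\Sigma$ and $\Sigma_z$.}
For general $z$ the ring $R_z$ is regular, so $\fp C_z$ is prime. Let $D_z$ be the completed local ring of $C_z$ at $\fp C_z$. It is flat over $\wh O$, with maximal ideal $\fp D_z$ and residue field $K_z=\Frac\wh{R_z}$.

Apply \ref{control} to the constant system $\wh O$ and to the regular locus of $\Spec\wh O$. Together with \ref{residual}, this shows that $\Sing D_z$ is the preimage of $\Sing\wh O$ for general $z$. It is also the preimage of $\Sing C_z$, because $C_z$ is excellent. By flatness, $\Sigma$ and $\Sigma_z$ have the same preimage $\Sigma'$ in $\Spec D_z$, and $\dim\Sigma'=e$.

Let $\mathscr B_z$ be the set of generic points $\fb$ of $\Sigma_z$ such that $\fb\subset\fp C_z$ and $\operatorname{ht}(\fp C_z/\fb)=e$. Let $\fb_z$ be their intersection. We claim that
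\begin{equation}\label{same}
V(\fb_zD_z)=V(\fa D_z).
\end{equation}
Both sides contain all the $e$-dimensional components of $\Sigma'$. So it suffices to see that both are equidimensional of dimension $e$. For the left side this holds because $C_z/\fb$ is an excellent domain.

For the right side we use \cite[thm.~8.1.1]{BH}. Some non-zero-divisor $c$ of $T$ kills $H^i_{\fp T}(T)$ for all $i<e$. By flatness, $c$ is a non-zero-divisor of $T_z=D_z/\fa D_z$ and kills $H^i_{\fp T_z}(T_z)$ for $i<e$. An associated prime of $T_z$ of dimension $i<e$ would contain the annihilator of $H^i_{\fp T_z}(T_z)$, hence $c$. This is impossible, and \eqref{same} follows.

\step{4}{A graded ring.}
For $a\in T$ put $\nu(a)=\lim_m\operatorname{ord}_{\ft T}(a^m)/m$. We use three theorems of Rees \cite[\S6.9, \S9.1, \S10.1]{HS}, which apply because $T$ is complete and reduced.
\begin{itemize}
\item On nonzero elements, $\nu$ takes values in $\frac1N\Z$ for some $N$.
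\item For an integer $n$, one has $\nu(a)\ge n$ if and only if $a$ is integral over $\ft^nT$.
\item There is a $c_0$ such that $\nu(a)\ge n+c_0$ implies $a\in\ft^nT$.
\end{itemize}
Let $G=\bigoplus_\gamma\{\nu\ge\gamma\}/\{\nu>\gamma\}$. It is a graded algebra over $K[\tau]=K[\tau_1,\dots,\tau_e]$, where $\tau_i$ acts as $t_i$, in degree $1$. It is reduced, because $\nu(a^m)=m\nu(a)$. It is finite over $K[\tau]$, by the first and third facts.

\emph{The integral closure of $R[1/f][\tau]$ in $G$ is finite for suitable $f$.} To see this, choose a product of domains $G'$, finite over $R[\tau]$, such that $G'\otimes_RK$ is the normalization of $G$. As $R$ is J-2, the normal locus of $G'$ is open \cite[\S6.13]{EGA}. It contains the generic fibre over $R$. So $G'[1/f]$ is normal for some $f$, and it contains the integral closure in question.

We now replace $A$ by a suitable $A\{f\}$. Then $A$ is $\fp$-adically complete, $\ft\subset\fp$, and the integral closure of $R[\tau]$ in $G$ is finite. Moreover \eqref{param} and \eqref{same} hold for \emph{all} $z\in V(\fp)$.

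\step{5}{If $a\in A$ has nonzero image in $T$, its initial form $\ini(a)\in G$ is integral over $R[\tau]$.}
Replacing $a$ by a power, we may assume that $\nu(a)=n$ is an integer. Fix $z$ and $\fb\in\mathscr B_z$. By \eqref{same}, $a$ is integral over $\ft^n$ in $D_z/\fb D_z$. By faithful flatness it is so in the localization of $C_z/\fb$ at $\fp C_z$.

By \eqref{param}, the ideal generated by $t_1,\dots,t_e$ in the complete domain $C_z/\fb$ has radical $\fp C_z/\fb$, which has height $e$. By Ratliff's theorem \cite[thm.~5.4.1]{HS}, the integral closures of its powers have no embedded primes. So $a$ is integral over $\ft^n$ in $C_z/\fb$ itself, and therefore in $C_z/\fb_z$.

By \eqref{same} again, $\fb_z$ is nilpotent in $T_z$. Raising an equation of integral dependence to a power, we obtain
\[
a^m+c_1a^{m-1}+\dots+c_m=0\ \text{ in }T_z,\qquad c_j\in\ft^{nj}C_z .
\]
Filter $T_z$ by the extensions of the ideals $\{\nu\ge\gamma\}$. By flatness its graded ring is $G\otimes_KK_z$, and $C_z$ acts on it through $C_z/\fp C_z=\wh{R_z}$. The component of degree $nm$ of the equation shows that $\ini(a)$ is integral over $\wh{R_z}[\tau]$ in
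\[
G\otimes_{R_z}\wh{R_z}\subset G\otimes_KK_z.
\]
By faithful flatness, $\ini(a)$ is integral over $R_z[\tau]$. This holds for every $z\in\Spec R$, which proves the claim.

\step{6}{Conclusion.}
By Steps 4 and 5, the $R[\tau]$-module spanned by the initial forms of elements of $A$ is finite. Let $\ini(a_1),\dots,\ini(a_r)$ generate it, and let $c$ be an integer bounding their degrees.

Let $a\in A$ with $\nu(a)\ge n+c$. We can increase $\nu(a)$ by subtracting a combination of the $a_i$ with coefficients in $\ft^n$. Repeat this. The values of $\nu$ tend to infinity, so the successive coefficients tend to $0$ in the $\ft$-adic topology, for which $A$ is complete. Hence $a\in\ft^nA+\ker(A\to T)$. Since $\fa\cap O=0$, this kernel maps to $0$ in $\wh O$. We have thus shown that
\[
\text{an element of $A_\fp$ whose image lies in $\ft^{n+c}T$ has its image in $\ft^n\wh O$.}
\]
Every $\alpha\in\fa$ is a limit of elements of $A_\fp$. As $\ft^{n+c}T$ is open in $T$, it follows that $\alpha\in\fp^n\wh O$ for every $n$. So $\fa=0$.
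\end{proof}

\section{Weight structures and motives.}

We first deduce a finiteness theorem from the previous part. The weight structure then follows by Bondarko's gluing method.

\begin{lemma}\label{generate}
Let $A$ be an excellent henselian local ring and $S$ an $A$-scheme of finite type. Then $\HH_S$ generates $\DMc(S)$ as a thick subcategory. For $S=\Spec A$, it suffices to use regular schemes whose closed fibre is as in \ref{alter}.
\end{lemma}

\begin{proof}
By \rec{2}, it is enough to obtain $f_*\Un_X$ for every proper $f:X\to S$. We use induction on $\dim X$. By localization we may assume that $X$ is integral. Applying \ref{alter} to a compactification of $X$ over $A$, we get an alteration $X'\to X$ with $X'$ regular.

Choose $U\subset X$ as in \rec{6}, with preimage $U'\subset X'$. Modulo motives of proper $S$-schemes of smaller dimension, $f_*\Un_X$ is isomorphic to $(U\to S)_!\Un$. This is a retract of $(U'\to S)_!\Un$, which is in the same sense isomorphic to $(X'\to S)_*\Un$.
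\end{proof}

\begin{proposition}\label{key}
Let $O=O(A,\fp)$, let $j$ be the inclusion of the punctured spectrum of $O$, and let $M\in\DMc(O)$. Then $j_*j^*M$ is constructible. Moreover $i_z^!\big((j_*j^*M)_z\big)=0$ for general $z$, where $i_z$ is the inclusion of $V(\fp C_z)$ in $\Spec C_z$.
\end{proposition}

\begin{proof}
By \rec{3}, the motives $M$ satisfying both assertions form a thick subcategory, stable under twists. By \ref{excellent}$.(i)$ and \ref{generate}, we may assume that $M=f_*\Un_X$, where $X$ is regular and proper and its reduced closed fibre is an snc divisor $D=D_1\cup\dots\cup D_m$. (If $X$ lies in the closed fibre, then $j^*M=0$.)

Let $N_k$ be the cone of $\gamma_{D_k}$, and put $N=N_1\otimes\dots\otimes N_m$. We claim that the $!$-restriction of $N$ to $D$ vanishes. It suffices to check this on each $D_k$. Write $D_I=\bigcap_{l\in I}D_l$. By the projection formula, $N$ is an iterated extension of twists and shifts of the direct images of the $N_k|_{D_I}$, for $k\notin I$. Now $N_k|_{D_I}$ is the cone of $\gamma_{D_k\cap D_I}$ on the regular scheme $D_I$. Its $!$-restriction to $D_k\cap D_I$ is zero by \rec{4}. This proves the claim.

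The map $\Un_X\to N$ is invertible outside $D$. Hence $j_*j^*M=f_*N$, which is constructible.

Apply \ref{excellent}$.(ii)$ to $X$ and to all the $D_I$. For general $z$, the scheme $X_z$ is regular and $D_z$ is an snc divisor with support $V(\fp)$. By \rec{4}, $N_z$ is obtained from $(X_z,D_z)$ by the same construction. So the claim applies to $N_z$, and proper base change gives the second assertion.
\end{proof}

In particular, by \ref{costalk}$.(ii)$, the costalks of a constructible motive on any scheme are constructible: take for $\fp$ the maximal ideal of a local ring.

\begin{theorem}\label{finite}
On J-2 schemes, and for morphisms of finite type, the six operations preserve constructible Beilinson motives.
\end{theorem}

\begin{proof}
Let $S$ be J-2 and $M\in\DMc(S)$.

\step{1}{If $i:Z\to S$ is an integral closed subscheme, then $i^!M$ is constructible on a dense open subset of $Z$.}
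We may assume that $S=\Spec A$ and $Z=V(\fp)$, and we may shrink $S$ around $\fp$. The generic fibre of $i^!M$ is the costalk of $M$ at $\fp$, so it is constructible. By \rec{3}, after shrinking, there are $Q\in\DMc(Z)$ and a map $Q\to i^!M$ which is invertible at the generic point. Let $M'$ be the cone of $i_*Q\to M$. It is constructible, and its costalk at $\fp$ is zero.

The rings $A_\fp$ and $O=O(A,\fp)$ have the same completion. By \ref{costalk}$.(ii)$, the pull-back $M'_O$ has zero costalk at the closed point, that is, $M'_O=j_*j^*M'_O$. By \ref{key}, for general $z$, the pull-back of $M'$ to $C_z$ has zero costalk at the closed point. By \ref{costalk}$.(ii)$ again, $z^!M'=0$ for general $z$. By \ref{costalk}$.(i)$, $i^!M'$ vanishes on a dense open subset of $Z$. On that subset $i^!M\simeq Q$.

\step{2}{If $j:U\to S$ is an open immersion, then $j_*$ preserves constructibility.}
By noetherian induction, we may assume this for all proper closed subsets of $S$. We may also assume $U\ne\emptyset$. Let $i:Z\to S$ be the complement. By Step 1, $Z$ has a finite stratification by immersions $u:Y\to Z$ such that each $u^!i^!M$ is constructible. The motive $i^!M$ is an iterated extension of the $u_*u^!i^!M$, which are constructible by induction. So $i^!M$ and $j_*j^*M$ are constructible. Finally, every $N\in\DMc(U)$ is of the form $j^*M$, with $M=j_!N$.

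\step{3}{Conclusion.}
The case of $f_*$ follows by compactification. The case of $f^!$ is local, so it reduces to closed immersions and smooth morphisms. For the internal Hom, use $\underline{\Hom}(g_\sharp\Un,N)=g_*g^*N$ for $g$ smooth, together with \rec{2}.
\end{proof}

As in \cite{BI} and \cite{BL}, we consider the classes
\begin{align*}
\Neg_S&=\Env\{g_!\Un_X(a)[b]\mid b\le2a,\ g:X\to S\text{ of finite type},\ X\text{ regular}\},\\
\Pos_S&=\Env\{g_*\Un_X(a)[b]\mid b\ge2a,\ g:X\to S\text{ of finite type},\ X\text{ regular}\}.
\end{align*}

\begin{theorem}\label{main}
Let $B$ be a noetherian separated scheme of finite dimension, and let $S$ range over the $B$-schemes of finite type.
\begin{description}
\item[$(i)$.] The scheme $B$ is J-2 if and only if, for every $S$, the pair $(\Neg_S,\Pos_S)$ is a bounded weight structure $w$ on $\DMc(S)$. In that case $\HH_S$ lies in the heart, and $w$ is the restriction of a weight structure on $\DM(S)$.
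\item[$(ii)$.] If $B$ is the spectrum of an excellent henselian local ring, the heart of $w$ is $\Chow(S)$.
\item[$(iii)$.] Let $B$ be J-2. Then $B$ is quasi-excellent if and only if, for every $S$ and every $M$ in the heart of $w$, there is a Nisnevich cover $B'\to B$ such that the pull-back of $M$ lies in $\Chow(S\times_BB')$.
\end{description}
\end{theorem}

\begin{proof}
In the first two steps $B$ is J-2, so that $\Pos_S\subset\DMc(S)$ by \ref{finite}.

\step{1}{Orthogonality.}
Let $g:X\to S$ and $h:Y\to S$ be of finite type, with $Y$ regular, and let $b>2a$. By base change,
\[
\Hom(g_!\Un_X,h_*\Un_Y(a)[b])=\Hom(f_!\Un_V,\Un_Y(a)[b]),\qquad f:V=X\times_SY\to Y.
\]
To prove that this vanishes we may stratify $V$. So we may assume that $V$ is regular, connected and immersed in an affine space over $Y$. Then $f^!\Un_Y=\Un_V(d)[2d]$ for some $d\in\Z$, by \rec{1} and \rec{4}. The group is zero by \rec{5}.

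\step{2}{Weight decompositions.}
We use noetherian induction on $S$, which we may take reduced. Let $M\in\DMc(S)$. Apply \rec{7} at a generic point and spread out, using \rec{3} and the J-2 property. We find a nonempty open $j:U\to S$ such that $j^*M$ is an iterated extension of objects $P[n]$ with $P\in\Chow(U)$. Let $i:Z\to S$ be the complement.

The functor $i_*=i_!$ respects both classes. So by induction every object of $i_*\DMc(Z)$ has a weight decomposition. By \ref{ws}$.(i)$, it remains to decompose $j_!P[n]$. For $n\le0$ this object lies in $\Neg_S$. For $n\ge1$ we use the triangle
\[
i_*i^*j_*P[n-1]\longrightarrow j_!P[n]\longrightarrow j_*P[n].
\]
Its third term lies in $\Pos_S[1]$, and its first term lies in $i_*\DMc(Z)$ by \ref{finite}. So \ref{ws}$.(i)$ applies again.

The same induction shows that $w$ is bounded. Clearly $\HH_S\subset\Neg_S\cap\Pos_S$. The extension to $\DM(S)$ is given by \ref{ws}$.(iii)$.

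\step{3}{The converse in $(i)$.}
Let $S$ be integral. Some shift of $\Un_S$ lies in $\Neg_S$, and its generic fibre is nonzero. Hence some regular $S$-scheme of finite type dominates $S$. It is faithfully flat over a dense open subset of $S$, which is therefore regular.

\step{4}{The heart.}
Assertion $(ii)$ follows from \ref{generate} and \ref{ws}$.(ii)$.

Now let $B$ be quasi-excellent, let $M$ lie in the heart, and let $b\in B$. Put $S^h=S\times_B\Spec\OO^h_{B,b}$. \'Etale pull-back respects both classes, by base change. By \rec{3}, the pull-back of $M$ to $S^h$ is then right orthogonal to $\Neg_{S^h}[-1]$. It also lies in $\Neg_{S^h}$. By $(ii)$, it is a retract of a finite sum of objects of $\HH_{S^h}$.

These objects and the retraction descend to a Nisnevich neighbourhood $B'$ of $b$. The singular loci of the descended schemes have constructible images in $B'$ which contain no generization of $b$. After shrinking $B'$, they are empty.

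\step{5}{The converse in $(iii)$.}
We follow Grothendieck's argument \cite[7.9.5]{EGA}. Let $S$ be integral. The motive $\Un_S$ is an iterated extension of shifts of objects of the heart. So there is a Nisnevich cover $S'\to S$ such that $\Un_{S'}$ lies in the thick subcategory generated by $\HH_{S'}$. Considering supports, we obtain a proper surjection $X\to S'$ with $X$ regular.

Let $s\in S$, and lift $\Spec\wh\OO_{S,s}\to S$ to $S'$. The base change $\wh X$ has the same completed local rings as $X$ along its closed fibre. It is proper over $\wh\OO_{S,s}$, so it is regular. Over the generic point of $S$, it is faithfully flat over the generic formal fibre of $\OO_{S,s}$. That fibre is thus regular. Since this holds for every integral $S$ and every $s$, the local rings of $B$ are quasi-excellent.
\end{proof}

\begin{remark}
There are J-2 schemes of mixed characteristic over which the weight structure exists although no Chow motive has full support. By \cite{Hei}, the ring $\Z_p[[x,y]]/(y^2)$ is the completion of a local factorial domain $A$. This ring is normal of dimension $2$. A domain finite over $A$ is either semi-local of dimension $\le1$ or generically \'etale over $A$, so $A$ is J-2. Its generic formal fibre is not reduced. By the argument of Step 5, no regular proper $A$-scheme dominates $\Spec A$.
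\end{remark}

\begin{theorem}\label{exact}
Let $f$ be a morphism of finite type between J-2 schemes.
\begin{description}
\item[$(i)$.] The functors $f^*$ and $f_!$ preserve weights $\le0$. The functors $f_*$ and $f^!$ preserve weights $\ge0$.
\item[$(ii)$.] If $f$ is smooth, then $f^*$ and $f^!$ preserve both classes.
\item[$(iii)$.] Let $M$ have weights $\le m$. If $N$ has weights $\le n$, then $M\otimes N$ has weights $\le m+n$. If $N$ has weights $\ge n$, then $\underline{\Hom}(M,N)$ has weights $\ge n-m$.
\end{description}
\end{theorem}

\begin{proof}
Stratifying by regular schemes shows that $\Neg_S$ contains $g_!\Un_X(a)[2a]$ for \emph{every} $X$ of finite type over $S$. These objects are stable under $f^*$, $f_!$ and $\otimes$, by \rec{1}. The assertions on right adjoints follow by orthogonality and \ref{finite}. For $(ii)$, use $f^!=f^*(d)[2d]$.
\end{proof}

Over a scheme that is not J-2, one can still look for a weight structure whose negative part is
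\[
\NN_S=\Env\{g_!\Un_X(a)[b]\mid b\le2a,\ g:X\to S\text{ of finite type}\}.
\]
We call $N\in\DMc(S)$ \emph{positive at $x$} if $x^!N\in\DMc(\kappa(x))$ has weights $\ge0$.

\begin{proposition}\label{criterion}
For any scheme $S$, the following conditions are equivalent.
\begin{description}
\item[$(i)$.] There is a weight structure on $\DMc(S)$ with negative part $\NN_S$.
\item[$(ii)$.] Every $N\in\DMc(S)$ which is positive at all points of $\Spec\OO_{S,x}$ is positive on a neighbourhood of $x$.
\end{description}
\end{proposition}

\begin{proof}
We first check that $N$ is positive everywhere if and only if $\Hom(\NN_S[-1],N)=0$. Let $Q\to x^!N$ be a map with $Q$ constructible of weights $\le-1$. By \rec{3}, it spreads out to a map $u_!\widetilde Q\to N$ with $u_!\widetilde Q\in\NN_S[-1]$, where $u$ is the inclusion of a dense open subset of $\overline{\{x\}}$. This gives the ``if'' part. Conversely, let $N$ be positive everywhere and let $M\in\NN_S[-1]$. A map $M\to N$ vanishes at the generic points, hence on a dense open subset. So it comes from a map $i^*M\to i^!N$ on the complement, and we conclude by noetherian induction.

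Assume $(i)$, and let $N$ be as in $(ii)$. Take a triangle $M\to N\to N'$ with $M\in\NN_S[-1]$ and $N'$ positive everywhere. The first map vanishes over $\Spec\OO_{S,x}$, hence near $x$. There $N$ is a retract of $N'$.

Assume $(ii)$, and let $N_0\in\DMc(S)$. Consider the triangles $M\to N_0\to N$ with $M\in\NN_S[-1]$. Choose one, together with an open subset $U$ on which $N$ is positive, such that $U$ is maximal. Suppose $U\ne S$, and let $x$ be a generic point of $S\setminus U$. By \rec{7}, there is a map $Q\to x^!N$ with $Q$ of weights $\le-1$ and with cone of weights $\ge0$. Spread it out as above. The cone of $u_!\widetilde Q\to N$ is positive on $U$ and at $x$, hence near $x$ by $(ii)$. By the octahedral axiom, this contradicts maximality. So $U=S$, and weight decompositions exist.
\end{proof}

\begin{proposition}\label{counter}
There is an integral affine noetherian scheme $S$ of dimension one such that no weight structure on $\DMc(S)$ has $\HH_S$ in its heart.
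\end{proposition}

\begin{proof}
We use Hochster's construction \cite{Ho}. Let $E_1,E_2,\dots$ be copies of $\Q[u,v]/(v^2-u^2(u+1))$. Localize $\bigotimes_nE_n$ at the complement of the union of the primes generated by the nodes. The result is a noetherian domain of dimension one. Let $S$ be its spectrum and $x_1,x_2,\dots$ its closed points. The local ring at $x_n$ is that of the node of $E_n\otimes L_n$, where $L_n=\Frac(\bigotimes_{m\ne n}E_m)$ is also its residue field.

Suppose that a weight structure as in the statement exists. Take a triangle $M\to\Un_S\to N$ with $M$ of weights $\le-1$ and $N$ of weights $\ge0$. By \rec{3}, $N$ is defined over a localization of a finite tensor product of the $E_m$. So for large $n$, the restriction of $N$ to $\OO_{S,x_n}$ is the pull-back of some $N_0\in\DMc(L_n)$. Let $i$ be the inclusion of $x_n$. Since $N_0$ is dualizable, we have $i^*N=N_0$ and $i^!N=N_0\otimes i^!\Un$.

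The normalization $\pi$ of the node gives a triangle $\Un\to\pi_*\Un\to i_*\Un$. Applying $i^!$ and \rec{4}, we get a triangle
\[
i^!\Un\longrightarrow\Un(-1)[-2]^{\oplus2}\longrightarrow\Un .
\]
The second map is zero, because $\operatorname{Pic}(L_n)=0$. Hence $N_0[-1]$ is a retract of $i^!N$.

Now $i_*\HH_{L_n}\subset\HH_S$. By orthogonality $i^!N$ has weights $\ge0$, so $N_0$ has weights $\ge1$ and $\Hom(\Un,N_0)=0$. Likewise $\Hom(i^*M,\Un)=\Hom(M,i_*\Un)=0$. Both maps in the triangle $i^*M\to\Un\to N_0$ are therefore zero. This forces $\Un=0$ in $\DMc(L_n)$, which is false.
\end{proof}

\end{document}
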